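\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cs}{c_{k_1,k_2,r,d}}

\title{Monotonicity of the propagation speed in a Lotka-Volterra competition-diffusion system: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the bistable front of the Lotka-Volterra competition-diffusion system, with speed $c$ and diffusion ratio $d$. Kenne recently proved that $\partial_dc<0$ when $c\leq0$ and $c(1-1/d)\leq0$. We give a simpler proof. In suitable variables, the adjoint linearized problem is a system of three first-order equations that preserves the positive octant. This one observation yields the simplicity of the kernel, the positivity of the adjoint solution and the sign of $\partial_dc$. Apart from textbook results, the proof uses only the existence of the front and the uniqueness of its speed. A short additional argument shows that the condition $c(1-1/d)\leq0$ can be dropped.
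\end{abstract}

\noindent\textbf{Mathematics Subject Classification.} 35C07, 35K57, 34C12, 92D25.\par
\noindent\textbf{Key-words:} Lotka-Volterra; travelling wave; monotonicity; cooperative system.

\section{Introduction}
This paper is concerned with the competition-diffusion system
\begin{equation}\label{model}
\left\{
\begin{array}{llll}
u_t&=&u_{xx}+u(1-u-k_1v), & \text{ in } (0,\infty)\times\R,\\
v_t&=&dv_{xx}+rv(1-v-k_2u), & \text{ in } (0,\infty)\times\R.
\end{array}
\right.
\end{equation}
The constants $d>0$ and $r>0$ are the ratios of the diffusion rates and of the growth rates of the two species, and the competition is strong: $k_1,k_2>1$. Each species then resists a small invasion by the other, and the boundary between their territories moves as a bistable wave.

By a monotone front with speed $c$ we mean a solution $(u,v)=(U,V)(\xi)$, $\xi=x-ct$, whose profile satisfies
\begin{equation}\label{front}
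\begin{gathered}
U''+cU'+U(1-U-k_1V)=0,\qquad dV''+cV'+rV(1-V-k_2U)=0,\\
(U,V)(-\infty)=(1,0),\qquad (U,V)(+\infty)=(0,1),\qquad U'<0<V'\ \text{ in }\R.
\end{gathered}
\end{equation}
In particular $0<U,V<1$. The species $v$ gains ground when $c<0$. We take one result from the classical theory \cite{gardner1982}, \cite[Theorem 2.1]{kan1995}: \emph{for all $k_1,k_2>1$ and $r,d>0$, there is exactly one $c=\cs\in\R$ for which \eqref{front} has a solution.}

Much of the literature deals with the sign of $c$; see \cite{girardin2015,guo2013} and the survey \cite{girardin2019}. This sign was recently characterized by Kenne \cite{kenne2026a,kenne2026b} and by Ma, Xiao and Zhou \cite{ma2026}. Kan-on \cite{kan1995} proved that $c$ is monotone in the competition coefficients, by pairing the differentiated profile equations with a solution of the adjoint problem. Monotonicity in $d$ was conjectured from simulations by Alzahrani, Davidson and Dodds \cite{alzahrani2012}, and Risler \cite{risler2017} studied the first variation of the speed with respect to the diffusion. The following theorem is the main result of \cite{kenne2026b}. Our purpose is to give it a simpler proof.

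\begin{theorem}[Kenne]\label{main}
Let $k_1,k_2>1$ and $r,d>0$, and assume that $c=\cs$ satisfies
\begin{equation}\label{condition}
c\leq0\quad\text{ and }\quad c\left(1-\frac1d\right)\leq0.
\end{equation}
Then the speed is a smooth function of the diffusion ratio near $d$, and $\partial_d\cs<0$. This applies in particular to all standing fronts.
\end{theorem}

The proof in \cite{kenne2026b} has three stages. First, a Perron-Frobenius type theorem \cite[Chapter 4, Theorem 5.1]{volpert1994} and exponential decay estimates show that the linearized operator has a simple kernel and that the adjoint solution has components of fixed sign. Next, the smoothness of the speed is obtained as in \cite{kenne2026a}, where it rests on the spectral analysis of Kan-on and Fang \cite{kan1996}. Finally, a Wronskian $G$ is shown to be positive by deriving a second-order equation for it and applying a maximum principle. The coefficients of that equation involve the adjoint solution, whose sign must be known beforehand.

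We keep Kan-on's adjoint formula, Kenne's function $G$ and the usual implicit function argument. The new point is that $G$, together with two linear combinations of the adjoint components, solves a cooperative first-order system. From this we read off, in a few lines and all at once, that $G$ and the adjoint components never vanish (Lemma \ref{lemsign}). The Perron-Frobenius theorem, the spectral analysis, the decay estimates and the second-order equation are no longer needed.

The invariance of the positive octant under cooperative systems is classical (see \cite{smith1995}), and its use to exclude zeros is in the spirit of the oscillation theory of third-order equations \cite{hanan1961}. What makes our system cooperative is the monotonicity of $U/V$, a property that also drives the phase-plane argument of \cite{ma2026} for standing fronts.

The same first-order system allows us to remove the second condition in \eqref{condition}.

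\begin{theorem}\label{extension}
Let $k_1,k_2>1$ and $r>0$. The function $d\mapsto\cs$ is smooth on $(0,\infty)$, and $\partial_d\cs<0$ whenever $\cs\leq0$.
\end{theorem}

\begin{corollary}\label{coro}
If $c_{k_1,k_2,r,d_0}\leq0$, then $d\mapsto\cs$ is strictly decreasing on $[d_0,\infty)$. In particular, $d\mapsto c_{k,k,r,d}$ is strictly decreasing on $[r,\infty)$ for all $k>1$ and $r>0$.
\end{corollary}

For $r<1$, this covers the range $r<d<1$, which was left open in \cite{kenne2026b} except near $d=r$. We do not address the monotonicity at positive speeds.

Section \ref{linearization} contains the standard facts on the linearized operator, with their proofs. In Section \ref{monotonicity} we prove Theorem \ref{main}, and then Theorem \ref{extension} and Corollary \ref{coro}.

\subsubsection*{Notations}
We abbreviate $L^2(\R;\R^2)$ and $H^k(\R;\R^2)$ to $L^2$ and $H^k$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2$. Recall that the $H^2$ norm controls the uniform norms of $h$ and $h'$, and that $h,h'\to0$ at $\pm\infty$ when $h\in H^2$. Inequalities between vectors are componentwise. Given a solution of \eqref{front}, we put
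\[
\Phi:=(U,V)^T,\qquad p:=-U'>0,\qquad q:=V'>0.
\]

\section{Properties of the front and linearization}\label{linearization}
Write the equations in \eqref{front} as $\D_d\Phi''+c\Phi'+\F(\Phi)=0$, where $\D_d=\operatorname{diag}(1,d)$ and $\F$ is the reaction term. The linearized operator and its adjoint, both from $H^2$ to $L^2$, are
\[
\cL h=\D_dh''+ch'+D\F(\Phi)h,\qquad \cL^*h=\D_dh''-ch'+D\F(\Phi)^Th,
\]
where
\[
D\F(\Phi)=\begin{pmatrix}f&-k_1U\\-rk_2V&g\end{pmatrix},\qquad f:=1-2U-k_1V,\qquad g:=r(1-2V-k_2U).
\]

\begin{lemma}\label{lemfredholm}
We have $\Phi'\in\ker\cL\subset H^2$. The operator $\cL$ is Fredholm of index $0$, and $(\operatorname{Ran}\cL)^\perp=\ker\cL^*$.
\end{lemma}

\begin{proof}
If $h\in L^2$ solves $\cL h=0$ or $\cL^*h=0$ in the sense of distributions, then $\D_dh''\pm ch'-h\in L^2$, and the Fourier transform shows that $h\in H^2$. This gives the last assertion. Since $\Phi$ and $(\D_d\Phi'+c\Phi)'=-\F(\Phi)$ are bounded, the mean value theorem shows that $\Phi'$ is bounded. It is also integrable, by monotonicity, so $\Phi'\in L^2$. Differentiating \eqref{front} gives $\cL\Phi'=0$, and hence $\Phi'\in H^2$.

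The limits of $D\F(\Phi)$ at $-\infty$ and $+\infty$ are respectively upper and lower triangular, with negative diagonals. Let $\omega>0$ be a smooth function, equal to a small constant near $-\infty$ and to a large one near $+\infty$, and let $\Omega=\operatorname{diag}(\omega,1)$. Then $z\mapsto z\cdot\Omega D\F(\Phi)z$ is uniformly negative definite outside a compact set. Moreover,
\[
-\langle\cL h,\Omega h\rangle=\int_\R\Big(\omega(h_1')^2+d(h_2')^2+\tfrac12(c\omega'-\omega'')h_1^2-h\cdot\Omega D\F(\Phi)h\Big)d\xi .
\]
So $\langle(\chi-\cL)h,\Omega h\rangle$ is coercive on $H^1$ for a suitable $\chi\in C_c^\infty(\R)$. By the Lax-Milgram theorem, $\chi-\cL:H^2\to L^2$ is invertible. Multiplication by $\chi$ is compact from $H^2$ to $L^2$, so $\cL$ is Fredholm of index $0$.
\end{proof}

We write the elements of $\ker\cL^*$ as $\Psi=(-a,b)^T$. The equations $\cL\Phi'=0$ and $\cL^*\Psi=0$ then read
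\begin{align}
p''+cp'+fp+k_1Uq&=0, & dq''+cq'+gq+rk_2Vp&=0,\label{pq}\\
a''-ca'+fa+rk_2Vb&=0, & db''-cb'+gb+k_1Ua&=0.\label{ab}
\end{align}
The next result is the usual perturbation argument (compare \cite{kan1995,kenne2026a,kenne2026b,risler2017}). Its hypothesis will be verified in Section \ref{monotonicity}.

\begin{proposition}\label{propformula}
Assume that $ab>0$ on $\R$ for every nonzero $(-a,b)^T\in\ker\cL^*$. Then $\ker\cL^*$ is spanned by an element with $a,b>0$, the speed is a smooth function of the diffusion ratio near $d$, and
\begin{equation}\label{formula}
\partial_d\cs=-\frac{\displaystyle\int_\R(q'b-qb')\,d\xi}{\displaystyle2\int_\R(ap+bq)\,d\xi}.
\end{equation}
\end{proposition}

\begin{proof}
The linear form $\Psi\mapsto a(0)$ is injective on $\ker\cL^*$. By Lemma \ref{lemfredholm}, both kernels therefore have dimension one. They are spanned by $\Phi'$ and by some $\Psi$ with $a,b>0$. Since $\langle\Phi',\Psi\rangle=\int_\R(ap+bq)\,d\xi>0$ and $U'(0)\neq0$, the map $(h,s)\mapsto(\cL h+s\Phi',h_1(0))$ is an isomorphism from $H^2\times\R$ onto $L^2\times\R$. It is the derivative with respect to $(h,\tilde c)$, at $(0,c,d)$, of the polynomial map
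\[
(h,\tilde c,\tilde d)\longmapsto\big(\D_{\tilde d}(\Phi+h)''+\tilde c(\Phi+h)'+\F(\Phi+h),\ h_1(0)\big)\in L^2\times\R .
\]
The implicit function theorem gives a smooth curve of zeros $\tilde d\mapsto(h,\tilde c)$ through $(0,c)$.

Let us check that $(\tilde U,\tilde V)^T=\Phi+h$ is monotone. Fix $R$ large and take $\tilde d$ close to $d$. On $[-R,R]$ we have $\tilde U,\tilde V>0$ and $\tilde U'<0<\tilde V'$. On $[R,\infty)$ we have $\tilde V>0$, and the coefficients $1-\tilde U-k_1\tilde V$ and $\tilde g:=r(1-2\tilde V-k_2\tilde U)$ are negative. On this half-line, the maximum principle gives $\tilde U>0$, hence $(e^{\tilde c\xi}\tilde U')'>0$. As $\tilde U\to0$, this forces $\tilde U'<0$. Then $\tilde q=\tilde V'$ satisfies $\tilde d\tilde q''+\tilde c\tilde q'+\tilde g\tilde q=rk_2\tilde V\tilde U'<0$, with $\tilde q(R)>0$ and $\tilde q(+\infty)=0$, so $\tilde q>0$. The same argument applies on $(-\infty,-R]$ with the species exchanged. By the uniqueness of the speed, $\tilde c=c_{k_1,k_2,r,\tilde d}$.

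Differentiating along the curve at $\tilde d=d$, we find $\cL(\partial_dh)+(\partial_dc)\,\Phi'+(0,q')^T=0$. Pairing with $\Psi$ and using $2\int_\R q'b\,d\xi=\int_\R(q'b-qb')\,d\xi$ gives \eqref{formula}.
\end{proof}

\section{Monotonicity of the speed with respect to the diffusion ratio}\label{monotonicity}
Let $(-a,b)^T$ be any nonzero element of $\ker\cL^*$; nothing is assumed about its sign. By \eqref{pq} and \eqref{ab}, the functions $a'p-ap'-cap$ and $d(q'b-qb')+cbq$ both have derivative $k_1Uqa-rk_2Vpb$. Both vanish at $\pm\infty$, so they coincide. As in \cite{kenne2026b}, we set
\begin{equation}\label{defG}
G:=a'p-ap'-cap=d(q'b-qb')+cbq.
\end{equation}
Equivalently,
\[
\Big(\frac ap\Big)'=c\,\frac ap+\frac{G}{p^2},\qquad \Big(\frac bq\Big)'=\frac cd\,\frac bq-\frac{G}{dq^2}.
\]
Hence the functions $X:=k_1Ua/p$ and $Y:=rk_2Vb/q$, which have the signs of $a$ and $b$, satisfy
\begin{equation}\label{system}
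X'=\alpha X+\mu G,\qquad Y'=\beta Y-\nu G,\qquad G'=m(X-Y),\qquad G(\pm\infty)=0,
\end{equation}
with
\[
\alpha=c-\frac pU,\qquad \beta=\frac cd+\frac qV,\qquad \mu=\frac{k_1U}{p^2},\qquad \nu=\frac{rk_2V}{dq^2},\qquad m=pq.
\]

Call a linear system $Z'=M(\xi)Z$ with continuous coefficients cooperative if the off-diagonal entries of $M$ are nonnegative. For such a system, $Z(\xi_0)\geq0$ implies $Z\geq0$ on $[\xi_0,\infty)$. Indeed, integrating factors remove the diagonal, and the Picard iterates are then nonnegative.

\begin{lemma}\label{lemsign}
Let $\alpha<\beta$ and $\mu,\nu,m>0$ be continuous functions on $\R$, and let $(X,Y,G)$ be a nonzero solution of \eqref{system}. Then $X$, $Y$ and $G$ are either all positive on $\R$ or all negative on $\R$.
\end{lemma}

\begin{proof}
We claim that $X,Y>0$ at every point where $G\geq0$. Applied to $-(X,Y,G)$, the claim gives $X,Y<0$ at every point where $G\leq0$. So $G$ has no zero, and the lemma follows.

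Suppose that $G\geq0$ and $\min(X,Y)\leq0$ at $\xi_0$. The reflection $(X,Y,G)(\xi)\mapsto(Y,X,G)(-\xi)$ leads to a system of the same type, with coefficients $(-\beta,-\alpha,\nu,\mu,m)(-\xi)$. We may thus assume that $Y(\xi_0)\leq X(\xi_0)$. Then $Z:=(G,\,X-Y,\,-Y)^T$ is nonnegative at $\xi_0$ and solves the cooperative system
\[
Z'=\begin{pmatrix}0&m&0\\ \mu+\nu&\alpha&\beta-\alpha\\ \nu&0&\beta\end{pmatrix}Z.
\]
Therefore, on $[\xi_0,\infty)$, the function $G$ is nonnegative and nondecreasing. It tends to $0$, so it vanishes there. The first row now gives $X=Y$, and the second gives $Y=0$. The solution is therefore zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{condition},
\[
\beta-\alpha=\frac pU+\frac qV-c\left(1-\frac1d\right)>0.
\]
Lemma \ref{lemsign} shows that $a$, $b$ and $G$ have the same strict sign on $\R$, for every nonzero element of $\ker\cL^*$. So Proposition \ref{propformula} applies, and its generator satisfies $a,b,G>0$. Since $c\leq0$, we have $d(q'b-qb')=G-cbq>0$, and \eqref{formula} gives $\partial_d\cs<0$.
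\end{proof}

This completes the proof of the main theorem. We turn to its extension. When $c<0$ and $d<1$, the inequality $\alpha<\beta$ may fail and we no longer claim that $G>0$. Instead, we control the negative part of $G$ by means of the inequality $(X-Y)\log(X/Y)\geq0$, familiar from entropy estimates.

\begin{proof}[Proof of Theorem \ref{extension}]
We first show that $XY>0$ on $\R$ for all values of the parameters. Suppose that $XY\leq0$ at $\xi_0$. After a change of sign and a reflection, we may assume that $G\geq0$ and $X\geq0\geq Y$ at $\xi_0$. By \eqref{system}, $(G,X,-Y)$ solves a cooperative system. As before, $G$ vanishes on $[\xi_0,\infty)$, and then so do the nonnegative functions $X$ and $-Y$, whose sum is $G'/m$. This is a contradiction. Proposition \ref{propformula} therefore applies at every $d>0$, and the speed is smooth.

Now let $c\leq0$ and $a,b>0$. Set
\[
H:=q'b-qb',\qquad \ell:=\log(X/Y),\qquad G_-:=\max(-G,0).
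\]
Then $H$ is integrable, $G=dH+cbq$, and $G'$ has the sign of $\ell$. By \eqref{formula}, we must prove that $\int_\R H\,d\xi>0$. From \eqref{system},
\begin{equation}\label{log}
\ell'=c+\frac{G}{ap}-\frac pU-\frac qV+\frac{H}{bq}\leq\frac{H}{bq}-\frac qV\qquad\text{wherever }G\leq0.
\end{equation}
We also have $G_-H/(bq)\leq-cH$ on $\R$. Indeed, where $G<0$ the left-hand side equals $-cH-dH^2/(bq)$, and where $G\geq0$ it vanishes while $H\geq0$. Since $G'\ell\geq0$, the locally Lipschitz function $G_-\ell$ satisfies
\begin{equation}\label{entropy}
(G_-\ell)'\leq G_-\ell'\leq-cH-G_-\frac qV\qquad\text{a.e. in }\R.
\end{equation}
There are arbitrarily large $\xi_2$ with $(G_-\ell)(\xi_2)\geq0$, for otherwise $G$ would be negative and decreasing near $+\infty$, whereas $G(+\infty)=0$. Similarly, there are arbitrarily negative $\xi_1$ with $(G_-\ell)(\xi_1)\leq0$. Integrating \eqref{entropy} between such points and passing to the limit, we obtain
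\[
\int_\R G_-\frac qV\,d\xi\leq-c\int_\R H\,d\xi .
\]
Suppose that $\int_\R H\,d\xi\leq0$. Then $G\geq0$, so $dH\geq G\geq0$, and hence $H\equiv G\equiv0$. It follows that $\ell\equiv0$, which contradicts \eqref{log}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
By Theorem \ref{extension}, the speed is negative just to the right of $d_0$. It cannot return to $0$, since at the first such point its derivative would be nonnegative. Hence $\partial_d\cs<0$ on $[d_0,\infty)$.

If $k_1=k_2=k$ and $r=d=1$, then $(V,U)(-\xi)$ is a monotone front with speed $-c$, so $c=0$ by uniqueness. The same profile solves \eqref{front} with $c=0$ whenever $d=r$. We may therefore take $d_0=r$.
\end{proof}

\end{document}
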